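\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\ep{\epsilon}
\def\de{\delta}
\def\si{\sigma}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\vp{\varphi}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}

\begin{document}

\title[Generic convergence in nonlocal equations]{Generic convergence of solutions in nonlocal dispersal equations without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of nonlocal dispersal equations and cooperative systems on a compact habitat. The reaction may be stronger than the dispersal, so orbits need not be precompact and steady states may be discontinuous. We first show that, for any initial datum, the solution converges for all but countably many values of a parameter that increases the reaction. Outside a single countable set of parameters, Hirsch's generic convergence theorem holds. We then treat symmetric kernels with no exceptional parameters: we prove a limit set dichotomy, and generic convergence for the cubic nonlocal Allen--Cahn equation in the non-monotone regime. Finally, we show that convergence of all solutions is false, even for a gradient flow with a positive convolution kernel and a polynomial bistable nonlinearity.
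\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider
\begin{equation}\label{main}
u_{t}=\int_{\Om}K(x,y)u(t,y)\,dy-k(x)u+f(x,u),\quad t>0,\ x\in\Om,
\end{equation}
where $\Om$ is a flat torus or the closure of a bounded domain in $\R^{N}$, with Lebesgue measure normalized by $|\Om|=1$. The choice $k(x)=\int_{\Om}K(x,y)dy$ gives the periodic and Neumann type problems. The choice $K(x,y)=J(x-y)$, $k=\int_{\R^N}J$ gives the Dirichlet type problem. Equation \eqref{main} is used in ecology and in the theory of phase transitions (see \cite{Fi03}) as the nonlocal counterpart of
\begin{equation}\label{local}
u_{t}=\Delta u+f(x,u).
\end{equation}
For \eqref{local} on a bounded domain, the typical bounded solution converges to a steady state. This follows from the theory of monotone semiflows of Hirsch \cite{Hi88}, Pol\'a\v{c}ik \cite{Po89} and Smith and Thieme \cite{ST91}; see \cite{EHS08} for a measure theoretic version. That theory needs precompact orbits.

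For \eqref{main}, compactness depends on the function
\[
g(x,u)=k(x)u-f(x,u).
\]
If $g_{u}$ is positive, the semiflow is asymptotically compact and classical tools apply; see \cite{FIP04} for the \L ojasiewicz--Simon method in a related model. If $g$ is not monotone in $u$, there are large families of discontinuous steady states \cite{BFRW97,BC99,DGS00}, and orbits need not be precompact in $C(\Om)$. Passing to $L^{p}(\Om)$ does not restore the theory. Precompactness is not known there, and the semiflow need not be strongly order preserving, since a set of arbitrarily small measure can stay on the wrong branch of $g$ forever. Hutson and Grinfeld \cite{HG06} asked when orbits converge in spite of this. They proved convergence for small dispersal rates, and showed by an example that it fails in general for their class of operators. Stabilization for related mass conserving equations is studied in \cite{NP91,PP25}, and thresholds and convergence on $\R^{N}$ in \cite{Hu26}. To our knowledge, no generic convergence theorem for \eqref{main} is available without a restriction that makes either the reaction or the dispersal weak.

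We prove such a theorem by adapting an idea of W. Shen and Z. Shen \cite{SS17}. To obtain regularity of transition fronts, they read the equation at a fixed point $x$ as an ordinary differential equation driven by the convolution term. They observe that each point spends only a bounded time in the range where this equation expands differences. They then obtain steepness from iterated convolutions, and stability by squeezing between translates. Our problem has no front, but a bound of the same kind survives: at each point, the running maximum of a bounded solution can rise appreciably during only a bounded number of unit time intervals. We stop each point at its own quiet moment. The integral term depends continuously on $u\in L^{1}$, so the resulting patchwork is almost a stationary sub-solution. It replaces the limit points that Hirsch's argument takes from compactness. The squeezing is done with translates in time.

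We allow systems, so $u=(u_{1},\dots,u_{n})$, $K={\rm diag}(K_{i})$ and $k={\rm diag}(k_{i})$. The dispersal satisfies

\medskip

\noindent{\bf (H1)} {\it $K_{i}:\Om\times\Om\to[0,\infty)$ and $k_{i}:\Om\to\R$ are continuous, and $k_{i}(x)\geq\int_{\Om}K_{i}(x,y)dy$;}

\medskip

\noindent and the nonlinearity satisfies

\medskip

\noindent{\bf (H2)} {\it $f$ and $f_{u}$ are continuous on $\Om\times[0,1]^{n}$, $\partial f_{i}/\partial u_{j}\geq0$ for $i\neq j$, and $f(x,0)\geq0\geq f(x,1)$.}

\medskip

Inequalities between vectors are componentwise, and a scalar is identified with the vector having all components equal to it. We write $\K u$ for the integral in \eqref{main}, and put $\F(u)=\K u-g(\cdot,u)$ and $\|u\|_{1}=\sum_{i}\int_{\Om}|u_{i}|$. Initial data are Borel functions $u_{0}:\Om\to[0,1]^{n}$. The solution $u(t)=S_{t}u_{0}$ is defined at every $x$ and takes values in $[0,1]^{n}$ (see Appendix \ref{app}). Set
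\[
\overline{u}(x)=\limsup_{t\to\infty}u(t,x),\qquad\underline{u}(x)=\liminf_{t\to\infty}u(t,x).
\]
We say that $u$ \emph{converges} if $u(t)$ has a limit in $L^{1}$, and hence in every $L^{p}$ with $p<\infty$. Since $\F$ is continuous in $L^{1}$, the limit is a steady state: $\F$ vanishes on it almost everywhere.

For the first two results, $f$ depends on a parameter $\mu$ in an interval $I$, and we assume

\medskip

\noindent{\bf (H3)} {\it $f(x,u;\mu)$ satisfies {\rm(H2)} for each $\mu\in I$, and one of the following holds:
\begin{itemize}
\item[\rm(a)] every component of $f(x,u;\mu)$ is strictly increasing in $\mu$ for $u\in[0,1]^{n}$;
\item[\rm(b)] $n=1$, $K(x,x)>0$ on $\Om$, $f(x,u;\mu)$ is strictly increasing in $\mu$ for $u\in(0,1)$, and $f=0$, $f_{u}<0$ at $u=0$ and at $u=1$.
\end{itemize}}

\medskip

Case (a) covers an external field. It needs no symmetry or irreducibility, and some components may not disperse at all. Case (b) covers bistable and multistable nonlinearities, such as $u(1-u)(u-a)$ with $\mu=-a$. Our first result concerns an arbitrary initial datum.

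\begin{thm}\label{thm-parameter}
Suppose {\rm(H1)} and {\rm(H3)}. Fix $u_{0}$ and let $u^{\mu}$ be the solution with parameter $\mu$. Then $\overline{u^{\mu}}\leq\underline{u^{\mu'}}$ almost everywhere whenever $\mu<\mu'$, and
\begin{equation}\label{sum}
\sum_{\mu\in I}\big\|\overline{u^{\mu}}-\underline{u^{\mu}}\big\|_{1}\leq n.
\end{equation}
In particular, for all but countably many $\mu$, the solution $u^{\mu}$ converges to a steady state, almost everywhere and in $L^{1}$.
\end{thm}

Next, we vary the datum. Let $\X$ be the set of continuous functions $\Om\to(0,1)^{n}$, with the uniform norm. Write $u_{0}\ll v_{0}$ if $v_{0}\geq u_{0}+\ep$ for some $\ep>0$. We say that \emph{convergence is generic} if both of the following hold:
\begin{itemize}
\item[(G1)] every subset of $\X$ that is totally ordered by $\ll$ contains at most countably many data whose solutions do not converge;
\item[(G2)] the data whose solutions converge contain a dense $G_{\de}$ subset of $\X$, and the other data in $\X$ form a shy set in the sense of \cite{HSY92}.
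\end{itemize}

\begin{thm}\label{thm-generic}
Suppose {\rm(H1)} and {\rm(H3)}. There is a countable set $E\subset I$ such that convergence is generic for every $\mu\in I\setminus E$.
\end{thm}

To treat a single nonlinearity, we assume

\medskip

\noindent{\bf (H4)} {\it $n=1$, $K(x,y)=K(y,x)$, and $K(x,x)>0$ on $\Om$.}

\medskip

\noindent We then obtain a form of Hirsch's limit set dichotomy.

\begin{thm}\label{thm-dichotomy}
Suppose {\rm(H1)}, {\rm(H2)} and {\rm(H4)}. If $u\leq v$ are solutions, then $\|v(t)-u(t)\|_{1}\to0$ as $t\to\infty$, or $\overline{u}\leq\underline{v}$ on $\Om$.
\end{thm}

For the nonlocal Allen--Cahn equation, the dichotomy leads to generic convergence with no exceptional parameters.

\begin{thm}\label{thm-cubic}
Suppose {\rm(H1)} and {\rm(H4)}. Let $f=u(1-u)(u-a)$ with $a\in(0,1)$, and assume
\begin{equation}\label{nonmono}
\max_{\Om}k<\max_{[0,1]}f'=\frac{1-a+a^{2}}{3}.
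\end{equation}
Then convergence is generic.
\end{thm}

Condition \eqref{nonmono} says exactly that $g(x,\cdot)$ is non-monotone for every $x$. When $k$ is constant, as in the Dirichlet type problem or for a convolution on a torus, this is the entire non-monotone regime. The balanced case $a=\frac12$ is included.

Finally, we show that exceptional solutions exist.

\begin{thm}\label{thm-example}
Let $\Om=\R/2\pi\mathbb{Z}$, $K(x,y)=1+\frac12\cos(x-y)$ and $k=1$. There are a polynomial $f=f(u)$ and a datum $u_{0}\in\X$ with the following properties. The zeros of $f$ in $[0,1]$ are $0,\frac12,1$, with $f'(0)<0$, $f'(\frac12)>0$ and $f'(1)<0$. The solution $S_{t}u_{0}$ has no limit as $t\to\infty$, even weakly in $L^{1}$.
\end{thm}

This equation is the gradient flow of a polynomial energy, so convergence of \L ojasiewicz--Simon type fails when $g$ is not monotone. We know of no earlier gradient example of the form \eqref{main} in which weak convergence fails. The mechanism, a delayed release of small sets from the unstable branch, is the one Park and Pego \cite{PP25} used for a mass conserving equation. Embedding $f$ in the family $f+\mu u(1-u)$ shows that the exceptional set in Theorem \ref{thm-parameter} can be nonempty. We do not decide whether $E$ in Theorem \ref{thm-generic} can always be taken empty, or whether Theorem \ref{thm-example} holds with a cubic $f$.

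Here is the plan of the paper. Section \ref{sec-sep} constructs the stationary barriers and uses them to separate ordered solutions. Section \ref{sec-gen} proves Theorems \ref{thm-parameter} and \ref{thm-generic}. Sections \ref{sec-dich}, \ref{sec-cubic} and \ref{sec-ex} prove Theorems \ref{thm-dichotomy}, \ref{thm-cubic} and \ref{thm-example}, in this order. Appendix \ref{app} contains the comparison principle.

\section{Separation of ordered solutions}\label{sec-sep}

This section assumes only (H1) and (H2). Let $\La$ be an upper bound for all $K_{i}$ and all $|\partial g_{i}/\partial u_{j}|$. Functions of $(t,x)$ take values in $[0,1]^{n}$ and are $C^{1}$ in $t$ with respect to the uniform norm. The main estimate is the following.

\begin{thm}\label{thm-sep}
Let $0<\ep<C_{0}$. Suppose $u_{t}\leq\F(u)-\ep$ and $-C_0\leq u_{t}\leq C_{0}$ for $t\geq0$. Let $v$ be a solution with $u(0)\leq v(0)$. Then there is $T>0$ such that
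\[
u(t_{0})\leq v(t)\quad\text{for all }t\geq t_{0}\geq T.
\]
In particular, $\overline{u}\leq\underline{v}$ on $\Om$.
\end{thm}

It rests on the next lemma, which is our substitute for compactness.

\begin{lem}\label{lem-barrier}
There is $C_{1}=C_{1}(n,\La)$ with the following property. Let $\ell\geq1$ be an integer, $r\in\R$ and $W=[t_{0}-\ell^{2},t_{0}+\ell^{2}]$.
\begin{itemize}
\item[\rm(i)] If $u_{t}\leq\F(u)+r$ on $W$, there is a Borel function $\xi$ with
\[
u(t_{0})\leq\xi\leq\max_{t\in W}u(t),\qquad\F(\xi)\geq-r-C_{1}/\ell.
\]
\item[\rm(ii)] If $v_{t}\geq\F(v)-r$ on $W$, there is a Borel function $\xi$ with
\[
\min_{t\in W}v(t)\leq\xi\leq v(t_{0}),\qquad\F(\xi)\leq r+C_{1}/\ell.
\]
\end{itemize}
\end{lem}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm-sep}]
We begin by rescaling time, a device familiar from Hamilton--Jacobi equations \cite{BS00}. Let $\gamma=\ep/C_{0}$. For $|\si|\leq\gamma$, the function $u((1+\si)t,x)$ is a sub-solution, since the rescaling changes $u_{t}$ by at most $\ep$. By comparison,
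\begin{equation}\label{cone}
u(t')\leq v(t_{0})\quad\text{whenever }|t'-t_{0}|\leq\gamma t_{0}.
\end{equation}
Fix $\ell\geq C_{1}/\ep$ and put $T=\ell^{2}/\gamma$. For $t_{0}\geq T$, apply Lemma \ref{lem-barrier}(i) with $r=-\ep$. By \eqref{cone}, it gives $\xi$ with $\F(\xi)\geq0$ and $u(t_{0})\leq\xi\leq v(t_{0})$. Hence $v(t)\geq\xi\geq u(t_{0})$ for all $t\geq t_{0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-barrier}]
Part (ii) follows by applying (i) to $1-v$, which satisfies an inequality of the same form. To prove (i), put $\de=n/\ell$ and
\[
M_{s}(x)=\max_{|t-t_{0}|\leq s}u(t,x),\qquad s=0,1,\dots,\ell^{2},
\]
with the maximum taken in each component. These are Borel functions with values in $[0,1]^{n}$, nondecreasing in $s$. Hence there is $s_{0}\in\{0,\ell,\dots,(\ell-1)\ell\}$ with
\begin{equation}\label{outer}
\|M_{s_{0}+\ell}-M_{s_{0}}\|_{1}\leq\de.
\end{equation}
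For fixed $x$, the components of $M_{s}(x)$ can increase by at most $n$ in total. So there is a least integer $s(x)\in[s_{0},s_{0}+\ell-1]$ with
\begin{equation}\label{inner}
M_{s(x)+1}(x)\leq M_{s(x)}(x)+\de.
\end{equation}
Define $\xi(x)=M_{s(x)}(x)$. It is Borel, and $u(t_{0})\leq M_{s_{0}}\leq\xi\leq M_{\ell^{2}}$.

Fix $x$ and $i$. Choose $t_{1}$ with $|t_{1}-t_{0}|\leq s(x)$ and $u_{i}(t_{1},x)=\xi_{i}(x)$. Let $\tau$ maximize
\[
\phi(t)=u_{i}(t,x)-2\de(t_{1}-t)\quad\text{over }[t_{1}-1,t_{1}].
\]
By \eqref{inner}, $\phi(t_{1}-1)\leq\xi_{i}(x)-\de<\phi(t_{1})$. Thus $\tau>t_{1}-1$ and $\phi'(\tau)\geq0$. This gives
\begin{equation}\label{quiet}
\partial_{t}u_{i}(\tau,x)\geq-2\de,\qquad u_{i}(\tau,x)\geq\xi_{i}(x),\qquad u(\tau,x)\leq\xi(x)+\de.
\end{equation}
Let $p=\max\{u(\tau,x),\xi(x)\}$. Then $\xi(x)\leq p\leq\xi(x)+\de$ and $p_{i}=u_{i}(\tau,x)$. Since $g_{i}$ is nonincreasing in $u_{j}$ for $j\neq i$,
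\[
g_{i}(x,\xi(x))\leq g_{i}(x,p)+n\La\de\leq g_{i}(x,u(\tau,x))+n\La\de.
\]
Also $u(\tau)\leq M_{s_{0}+\ell}$ on all of $\Om$, so \eqref{outer} gives
\[
\K\xi\geq\K M_{s_{0}}\geq\K M_{s_{0}+\ell}-\La\de\geq\K u(\tau)-\La\de.
\]
Combining these estimates with \eqref{quiet}, we obtain
\[
\F(\xi)_{i}(x)\geq\F(u(\tau))_{i}(x)-(n+1)\La\de\geq-r-\big(2+(n+1)\La\big)\de.\qedhere
\]
\end{proof}

\section{Steepness and generic convergence}\label{sec-gen}

We now prove Theorems \ref{thm-parameter} and \ref{thm-generic}, using three lemmas. The first is the analogue on $\Om$ of the steepness estimate in \cite{SS17}, which goes back to \cite{Ch97}.

\begin{lem}\label{lem-steep}
Suppose {\rm(H1)}, {\rm(H2)}, $n=1$ and $K(x,x)>0$. There is $\ka>0$ such that, if $u$ is a sub-solution, $v$ is a super-solution and $u(t)\leq v(t)$, then
\[
v(t+1,x)-u(t+1,x)\geq\ka\|v(t)-u(t)\|_{1}\quad\text{for all }x\in\Om.
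\]
\end{lem}

\begin{proof}
Let $K^{(m)}$ be the kernel of $\K^{m}$. The sets $\{K^{(m)}>0\}$ are open. They increase with $m$, since $K>0$ near the diagonal, and they cover $\Om\times\Om$, since $\Om$ is connected. By compactness, $\min K^{(m)}>0$ for some $m$. The function $w(s)=e^{\La s}(v-u)(t+s)$ is nonnegative and satisfies $w_{s}\geq\K w$. Integrating $m$ times gives $w(1)\geq\K^{m}w(0)/m!$.
\end{proof}

The second lemma handles the loss of strict monotonicity at $u=0$ and $u=1$ in (H3)(b).

\begin{lem}\label{lem-alt}
Suppose {\rm(H1)} and {\rm(H3)(b)}, and fix $\mu$. For any solution, either $\overline{u}=0$ a.e., or $\underline{u}=1$ a.e., or there is $\eta>0$ such that $\eta\leq u\leq1-\eta$ for $t\geq2$.
\end{lem}

\begin{proof}
If $\inf_{t}\|u(t)\|_{1}>0$, Lemma \ref{lem-steep} bounds $u$ away from $0$ for $t\geq1$. Suppose instead that the infimum is zero. There is $\beta\in(0,\La]$ with $f(x,\ep)\leq-\beta\ep$ for all small $\ep>0$. For such $\ep$, choose $t_{0}$ so that $A=\{u(t_{0})>\ep\}$ has measure at most $\beta\ep/\La$. Let $\xi=1$ on $A$ and $\xi=\ep$ elsewhere. By (H1), $\F(\xi)\leq0$ on $A$, and $\F(\xi)\leq\La|A|-\beta\ep\leq0$ off $A$. Hence $u(t)\leq\xi$ for $t\geq t_{0}$, and $\int\overline{u}\leq2\ep$. So $\overline{u}=0$ a.e.

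If $k\equiv\K1$, the same argument applies to $1-u$. Otherwise $1$ is a super-solution that is not a steady state. Then $S_{t}1$ is nonincreasing in $t$, and $\|1-u(t)\|_{1}\geq\|1-S_{1}1\|_{1}>0$ for $t\geq1$. Lemma \ref{lem-steep} bounds $u$ away from $1$ for $t\geq2$.
\end{proof}

The third lemma is a standard argument for monotone semiflows (compare \cite{Hi88,EHS08}).

\begin{lem}\label{lem-G}
Under {\rm(H1)} and {\rm(H2)}, property {\rm(G1)} implies {\rm(G2)}.
\end{lem}

\begin{proof}
Put ${\rm osc}(u_{0})=\limsup_{t,t'\to\infty}\|S_{t}u_{0}-S_{t'}u_{0}\|_{1}$. This is a Borel function on $\X$, and it vanishes exactly when the solution converges. By (G1), $\{{\rm osc}>0\}$ meets each line $\{u_{0}+\la:\la\in\R\}$ in a countable set. So it is shy.

Fix $u_{0}\in\X$, an integer $j\geq1$ and a small $\de>0$. For uncountably many $\la\in(0,\de)$, the solution $S_{t}(u_{0}+\la)$ has a limit $e_{\la}$, and $e_{\la}$ is nondecreasing in $\la$. Hence $\|e_{\la'}-e_{\la}\|_{1}\leq1/j$ for some $\la<\la'$. By comparison, ${\rm osc}\leq1/j$ on the nonempty open set $\{v_{0}:u_{0}+\la\ll v_{0}\ll u_{0}+\la'\}$. Thus $\{{\rm osc}\leq1/j\}$ has dense interior. Intersecting over $j$ gives (G2).
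\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parameter}]
Let $\mu<\mu'$, $u=u^{\mu}$ and $v=u^{\mu'}$, and let $\F$ correspond to $\mu'$. By comparison, $u\leq v$.

In case (a), compactness of $\Om\times[0,1]^{n}$ gives $u_{t}\leq\F(u)-\ep$ for some $\ep>0$. Theorem \ref{thm-sep} yields $\overline{u}\leq\underline{v}$.

In case (b), apply Lemma \ref{lem-alt} to $u$. If $\overline{u}=0$ a.e.\ or $\underline{u}=1$ a.e., then $\overline{u}\leq\underline{v}$ a.e.\ is immediate. In the remaining case, $u_{t}\leq\F(u)-\ep$ for $t\geq2$ and some $\ep>0$, and Theorem \ref{thm-sep} applies from time $2$.

For any finite set of parameters, the sum in \eqref{sum} therefore telescopes and is at most $n$. So only countably many of its terms are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Let $\mathcal{D}$ be a countable dense subset of $\X$. Let $E$ be the union of the exceptional sets that Theorem \ref{thm-parameter} assigns to the data in $\mathcal{D}$. Fix $\mu\notin E$. If $u_{0}\ll v_{0}$ in $\X$, there is $d\in\mathcal{D}$ with $u_{0}\leq d\leq v_{0}$, and so
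\[
\overline{u}\leq\lim_{t\to\infty}S_{t}d\leq\underline{v}\quad\text{a.e.}
\]
Along a totally ordered family of data, the numbers $\|\overline{u}-\underline{u}\|_{1}$ thus have sum at most $n$. This gives (G1), and Lemma \ref{lem-G} gives (G2).
\end{proof}

\section{Dichotomy for symmetric kernels}\label{sec-dich}

Here we assume (H1), (H2) and (H4), and prove Theorem \ref{thm-dichotomy}. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^{2}(\Om)$. The energy
\[
\mathcal{E}(u)=\int_{\Om}\int_{0}^{u(x)}g(x,s)\,ds\,dx-\frac12\langle\K u,u\rangle
\]
is bounded, and $\frac{d}{dt}\mathcal{E}(u(t))=-\|u_{t}\|_{2}^{2}$ along solutions. Since $u_{t}$ is uniformly Lipschitz continuous in $t$,
\begin{equation}\label{slow}
\int_{0}^{\infty}\|u_{t}\|_{2}^{2}\,dt<\infty\quad\text{and}\quad\lim_{t\to\infty}\|u_{t}(t)\|_{2}=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-dichotomy}]
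Put $G(t)=\|v(t)-u(t)\|_{1}$ and suppose $\eta:=\frac14\limsup_{t\to\infty}G(t)>0$. Let $C_{0}$ bound $|u_{t}|$, and let $\ka$ be as in Lemma \ref{lem-steep}. By Proposition \ref{prop-cp}, we can fix $\ell$ so large that
\begin{equation}\label{almost}
\begin{split}
\F(\xi)\leq C_{1}/\ell\quad&\Longrightarrow\quad S_{1}\xi\leq\xi+\ka\eta,\\
\F(\xi)\geq-C_{1}/\ell\quad&\Longrightarrow\quad S_{1}\xi\geq\xi-\ka\eta.
\end{split}
\end{equation}
Put $h_{0}=\min\{1,2\ka\eta/C_{0}\}$ and fix an integer $m\geq2\ell^{2}/h_{0}$. By \eqref{slow}, there is $t_{0}\geq\ell^2+m$ such that
\begin{equation}\label{t0}
G(t_{0})>3\eta,\qquad\int_{W'}\big(\|u_{t}\|_{1}+\|v_{t}\|_{1}\big)dt\leq\eta,
\end{equation}
where $W'=[t_{0}-\ell^{2}-m,t_{0}+\ell^{2}]$. Let $W=[t_{0}-\ell^{2},t_{0}+\ell^{2}]$.

\medskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{window}
u(t')\leq v(t)\quad\text{for all }t,t'\in W.
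\end{equation}
Suppose $u(s')\leq v(s)$ for some $s,s'\in W'$. By \eqref{t0}, $\|v(s)-u(s')\|_{1}\geq2\eta$. Lemma \ref{lem-steep} gives $u(s'+1)\leq v(s+1)-2\ka\eta$, and hence
\[
u(s'+1+h)\leq v(s+1)\quad\text{for }|h|\leq h_{0}.
\]
Start from $s=s'=t-m$ and repeat this $m$ times with $h=(t'-t)/m$. All the times involved stay in $W'$, and \eqref{window} follows.

\medskip
\noindent\textbf{Step 2.} We construct two barriers. Apply Lemma \ref{lem-barrier} with $r=0$, part (i) to $u$ and part (ii) to $v$. By \eqref{window}, we obtain $\xi^{-}$ and $\xi^{+}$ with $\F(\xi^{-})\geq-C_{1}/\ell$, $\F(\xi^{+})\leq C_{1}/\ell$ and
\[
u(t_{0})\leq\xi^{-}\leq v(t),\qquad u(t)\leq\xi^{+}\leq v(t_{0})\qquad\text{for }t\in W.
\]
Moreover $\xi^{-}\leq\max_{W}u$ and $\xi^{+}\geq\min_{W}v$, so \eqref{t0} gives
\begin{equation}\label{gap}
\int_{\Om}(\xi^{+}-\xi^{-})>2\eta.
\end{equation}
With the convention $\inf\emptyset=\infty$, define
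\[
t_{1}=\inf\Big\{t\geq t_{0}:\int_{\Om}(\xi^{+}-u(t))\leq\eta\Big\},\quad
t_{2}=\inf\Big\{t\geq t_{0}:\int_{\Om}(v(t)-\xi^{-})\leq\eta\Big\}.
\]

We claim that $u(t)\leq\xi^{+}$ for $t_{0}\leq t\leq t_{1}$. This holds for $t\leq t_{0}+1$. Let $t_{0}+1<t\leq t_{1}$ and suppose that it holds at $t-1$. Then $\|\xi^{+}-u(t-1)\|_{1}>\eta$, so Lemma \ref{lem-steep} and \eqref{almost} give
\[
u(t)\leq S_{1}\xi^{+}-\ka\eta\leq\xi^{+}.
\]
The claim follows by induction. In the same way, $v(t)\geq\xi^{-}$ for $t_{0}\leq t\leq t_{2}$. In particular, $u(t)\leq v(t_{0})$ on $[t_{0},t_{1}]$ and $u(t_{0})\leq v(t)$ on $[t_{0},t_{2}]$. By comparison, for all $t\geq t_{0}$,
\begin{equation}\label{shifts}
\begin{split}
u(t+h)\leq v(t)\quad&\text{if }0\leq h\leq t_{1}-t_{0},\\
u(t)\leq v(t+h)\quad&\text{if }0\leq h\leq t_{2}-t_{0}.
\end{split}
\end{equation}

\medskip
\noindent\textbf{Step 3.} Suppose that $t_{1}$ and $t_{2}$ are both finite. Use the first line of \eqref{shifts} if $t_{1}\geq t_{2}$, and the second otherwise. In either case $u(t_{1})\leq v(t_{2})$. Hence
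\[
\int_{\Om}\xi^{+}-\eta\leq\int_{\Om}u(t_{1})\leq\int_{\Om}v(t_{2})\leq\int_{\Om}\xi^{-}+\eta,
\]
contradicting \eqref{gap}. So one line of \eqref{shifts} holds for all $h\geq0$. Letting $h\to\infty$ and then $t\to\infty$ gives $\overline{u}\leq\underline{v}$.
\end{proof}

\section{Convergence with cubic nonlinearity}\label{sec-cubic}

In this section, the hypotheses are those of Theorem \ref{thm-cubic}. It remains to understand the first alternative in the dichotomy.

\begin{thm}\label{thm-merge}
If $u(0)\ll v(0)$ and $\|v(t)-u(t)\|_{1}\to0$, then $u$ converges.
\end{thm}

Granting this, we finish the proof of Theorem \ref{thm-cubic}.

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
Take a family of data that is totally ordered by $\ll$ and whose solutions do not converge. By Theorems \ref{thm-dichotomy} and \ref{thm-merge}, $\overline{u}\leq\underline{v}$ whenever $u_{0}\ll v_{0}$ belong to it. So the intervals $(\int\underline{u},\int\overline{u})$ are nonempty and pairwise disjoint, and the family is countable. This is (G1), and Lemma \ref{lem-G} gives (G2).
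\end{proof}

To prove Theorem \ref{thm-merge}, we first show that $u(t)$ is almost linearly stable at large times. Put
\[
Q_{t}(\vp)=\langle\K\vp,\vp\rangle-\int_{\Om}g_{u}(x,u(t,x))\vp^{2}\,dx,\qquad\si(t)=\sup_{0\leq\vp\leq1}Q_{t}(\vp)\geq0.
\]

\begin{lem}\label{lem-stable}
Under the assumptions of Theorem \ref{thm-merge}, $\si(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $w=v-u$ and $G(t)=\|w(t)\|_{1}$. Then $\inf_{x}w(t,x)>0$ for each $t$, and $w_{t}=\K w-qw$, where $q$ is the difference quotient of $g$ between $u$ and $v$. Hence $|G'|\leq2\La G$, and Lemma \ref{lem-steep} gives
\begin{equation}\label{harnack}
w(t,x)\geq cG(t)\quad\text{for }t\geq1.
\end{equation}
Since $u(0)\ll v(0)$, there is $h_{0}>0$ such that $u(h)\leq v(0)$ and $u(0)\leq v(h)$ for $0\leq h\leq h_{0}$. By comparison, $-w(t+h)\leq u(t+h)-u(t)\leq w(t)$. Therefore
\begin{equation}\label{step}
\|u(t+h)-u(t)\|_{1}\leq CG(t)\quad\text{for }0\leq h\leq h_{0}.
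\end{equation}

Suppose that, for some $\si>0$, there are arbitrarily large $t_{0}$ and functions $0\leq\vp\leq1$ with $Q_{t_{0}}(\vp)\geq\si$. Then $m:=\int\vp^{2}$ lies in $[\si/(2\La),1]$. Let $t_{1}\in(t_0,\infty]$ be the first time at which $\|u(t)-u(t_{0})\|_{1}=\eta$. Choose $\eta=\eta(\si)$ small and $t_{0}$ large. Since $g_u$ is Lipschitz continuous in $u$ and $G\to0$,
\[
\|q(t)-g_{u}(\cdot,u(t_{0}))\|_{1}\leq\si/2\quad\text{for }t_{0}\leq t\leq t_{1}.
\]
By the symmetry of $K$ and the arithmetic--geometric mean inequality, we have Picone's inequality $\int\vp^{2}(\K w)/w\geq\langle\K\vp,\vp\rangle$. Thus
\[
\frac{d}{dt}\int_{\Om}\vp^{2}\log w\geq Q_{t_{0}}(\vp)-\frac{\si}{2}\geq\frac{\si}{2}\quad\text{for }t_{0}\leq t\leq t_{1}.
\]
By \eqref{harnack} and Jensen's inequality, $m\log(cG)\leq\int\vp^{2}\log w\leq m\log(G/m)$. It follows that
\[
G(t')\geq cm\,e^{\si(t'-t)/2}G(t)\quad\text{for }t_{0}\leq t\leq t'\leq t_{1}.
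\]
As $G$ is bounded, $t_{1}$ is finite. Summing \eqref{step} over steps of length $h_{0}$ gives
\[
\eta=\|u(t_{1})-u(t_{0})\|_{1}\leq C\sum_{0\leq j\leq(t_{1}-t_{0})/h_{0}}G(t_{0}+jh_{0})\leq C_{\si}G(t_{1}),
\]
with $C_{\si}$ independent of $t_{0}$. This is false for large $t_{0}$.
\end{proof}

Next we show that two almost stable states lying on the same branches of $g$ are close. The proof combines the log-convexity of the spectral radius \cite{Ki61} with the cross-ratio inequality for maps with negative Schwarzian derivative (compare \cite{Si78}). Both are verified directly below.

\begin{proof}[Proof of Theorem \ref{thm-merge}]
Put $y=u-\frac{1+a}{3}$ and $\rho(x)=\frac{1-a+a^{2}}{3}-k(x)$. Then $g_{u}=3y^{2}-\rho$, and $\rho\geq\rho_{0}>0$ by \eqref{nonmono}. Set
\[
y_{*}=\sqrt{\rho_{0}/6},\qquad\de=\rho_{0}y_{*}/8.
\]
Call a pair $t\leq t'$ \emph{admissible} if $\|\K u(s)-\K u(t)\|_{\infty}\leq\de$ for all $s\in[t,t']$. Below, $o(1)$ denotes a quantity that tends to zero as $t\to\infty$, uniformly over admissible pairs. We write $y,y'$ for the values at times $t,t'$, and put
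\[
d=y'-y,\qquad A=3y^{2}-\rho,\qquad A'=3y'^{2}-\rho,\qquad q=y^{2}+yy'+y'^{2}-\rho.
\]
Thus $g(x,u(t'))-g(x,u(t))=qd$. Taking for $\vp$ the indicator functions of $\{A<0\}$ and $\{A'<0\}$ in Lemma \ref{lem-stable}, we get
\begin{equation}\label{neg}
\int_{\Om}(A_{-}+A'_{-})=o(1),
\end{equation}
where $A_{\pm}=\max\{\pm A,0\}$.

\medskip
\noindent\textbf{Step 1.} Few points change branch:
\begin{equation}\label{phase}
|\{yy'\leq0\}|=o(1).
\end{equation}
Where $|y|\leq y_{*}$ we have $g_{u}\leq-\rho_{0}/2$. By \eqref{neg}, the set on which $|y|\leq y_{*}$ or $|y'|\leq y_{*}$ has measure $o(1)$. Any other point $x$ with $yy'\leq0$ crosses $[-y_{*},y_{*}]$ during $[t,t']$. Let $\beta=\K u(t)(x)$. On one of the intervals $[y_{*}/2,y_{*}]$ and $[-y_{*},-y_{*}/2]$ we have $|\beta-g|\geq\rho_{0}y_{*}/4=2\de$. By admissibility, $|u_{t}|\geq\de$ while the point is in that interval. Hence
\[
\int_{t}^{t'}u_{t}(s,x)^{2}\,ds\geq\de y_{*}/2.
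\]
By \eqref{slow}, such points also have measure $o(1)$.

\medskip
\noindent\textbf{Step 2.} We show that $\Gamma:=d^{2}\big(q-\sqrt{A_{+}A'_{+}}\big)$ satisfies
\begin{equation}\label{Gamma}
\int_{\Om}\Gamma\leq o(1).
\end{equation}
Subtract the equations at times $t'$ and $t$, multiply by $d$ and use \eqref{slow}. This gives
\[
\int_{\Om}qd^{2}\leq\langle\K|d|,|d|\rangle+o(1).
\]
Fix $\ep\in(0,1)$ and put $\theta=\big((A'_{+}+\ep)/(A_{+}+\ep)\big)^{1/4}$, $\vp=|d|\theta$ and $\vp'=|d|/\theta$. Since $z+1/z\geq2$ for $z>0$,
\[
2\langle\K|d|,|d|\rangle\leq\langle\K\vp,\vp\rangle+\langle\K\vp',\vp'\rangle.
\]
The functions $\vp,\vp'$ are bounded by $C\ep^{-1/4}$. Apply Lemma \ref{lem-stable} to $\vp$ at time $t$ and to $\vp'$ at time $t'$. Each term on the right is then at most
\[
\int_{\Om}d^{2}\sqrt{(A_{+}+\ep)(A'_{+}+\ep)}+\ep^{-1/2}o(1).
\]
So $\int\Gamma\leq C\sqrt{\ep}+\ep^{-1/2}o(1)$ for every $\ep$, which proves \eqref{Gamma}.

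\medskip
\noindent\textbf{Step 3.} We use the identity
\[
q^{2}-AA'=d^{2}\,(y^{2}+4yy'+y'^{2}+\rho).
\]
If $yy'>0$ and $A,A'\geq0$, then $q\geq0$, and the identity gives $\Gamma\geq cd^{4}$. If only $yy'>0$, replace $y$ by ${\rm sgn}(y)\max\{|y|,\sqrt{\rho/3}\}$, and $y'$ likewise. This leaves $A_{+}$ and $A'_{+}$ unchanged, and moves $y$ and $y'$ by at most $CA_{-}$ and $CA'_{-}$. Hence, at every point,
\[
cd^{4}\leq\Gamma+C(A_{-}+A'_{-})+C\,\mathbf{1}_{\{yy'\leq0\}}.
\]
By \eqref{neg}, \eqref{phase} and \eqref{Gamma}, we conclude that $\|u(t')-u(t)\|_{1}=o(1)$.

In particular, if $t$ is large, then $\|\K u(t')-\K u(t)\|_{\infty}\leq\de/2$ for every admissible pair. By continuity in $t'$, all pairs with $t'\geq t$ are then admissible. So $u(t)$ is Cauchy in $L^{1}$.
\end{proof}

\section{Nonconvergence of solutions}\label{sec-ex}

In this last section we prove Theorem \ref{thm-example}. The bulk of the solution will stay near a circle of steady states. Small sets, released from the unstable branch at prescribed times, will turn it along that circle forever.

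After the change of variable $u\mapsto2u-1$, we work with values in $[-1,1]$. Choose an odd polynomial $g$ such that
\begin{itemize}
\item $g'>0$ on $[0,\frac14]$, and $g'(0)<\frac14$;
\item $g>\frac18$ on $[\frac14,\frac12]$;
\item $g'<0$ on $[\frac12,\frac34]$, and $g(\frac34)<-\frac18$;
\item $g(u)<u$ on $(0,1)$, $g(1)=1$ and $g'(1)>1$.
\end{itemize}
A smooth odd function with these properties clearly exists. They are preserved under odd $C^{1}$-small perturbations with $g(1)=1$, so a polynomial exists too. Then $f(u)=u-g(u)$ is bistable, as required.

Let $e(x)=(\cos x,\sin x)$. For functions with $u(t,x+\pi)=-u(t,x)$, equation \eqref{main} reads
\begin{equation}\label{red}
u_{t}=b(t,x)-g(u),\qquad b(t,x)=\tfrac12e(x)\cdot B(t),
\end{equation}
where
\begin{equation}\label{B}
B(t)=\int_{\Om}e(x)u(t,x)\,dx.
\end{equation}
Suppose $|B|\leq\frac14$, so that $|b|\leq\frac18$. At each $x$, the scalar equation \eqref{red} has the following properties.
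\begin{itemize}
\item[(P1)] The interval $[-\frac14,\frac14]$ is forward invariant. Solutions starting in $[\frac14,\frac12]$ decrease and enter it within a fixed time $\tau_{0}$.
\item[(P2)] The interval $[\frac12,\frac34]$ is backward invariant. At most one solution stays in it for all $t\geq0$, since $g'<0$ there.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-example}]
\textbf{Step 1.} We prescribe the release times. Let $\ep>0$ and $\nu>0$ be small, to be fixed in Step 3. Put $\nu_{1}=\nu$ and $\nu_{j+1}=\nu_{j}^{2}$. Let $I_{1},I_{2},\dots$ be successive intervals in $[0,\infty)$, separated by gaps of length $1$, with $|I_{j}|=\tau_{0}+\nu_{j}^{-4}$. Choose continuous, strictly decreasing functions $r_{1},r_{2}:[0,\infty)\to(0,2\nu]$ such that, on $I_{j}$,
\begin{equation}\label{radii}
\begin{split}
r_{1}\in[\nu_{j},2\nu_{j}],\quad r_{2}\in[\nu_{j+1},2\nu_{j+1}]\quad&\text{if $j$ is odd},\\
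r_{2}\in[\nu_{j},2\nu_{j}],\quad r_{1}\in[\nu_{j+1},2\nu_{j+1}]\quad&\text{if $j$ is even}.
\end{split}
\end{equation}
Let $H=[-\frac{\pi}{4},\frac{3\pi}{4}]$, $x_{1}=0$ and $x_{2}=\frac{\pi}{2}$. For $x\in H$, put $T(x)=r_{i}^{-1}(|x-x_{i}|)$ if $0<|x-x_{i}|\leq r_{i}(0)$, and $T(x)=0$ at the remaining points other than $x_{1},x_{2}$. Choose a continuous function $u_{*}:H\to[-\frac14,\frac12]$ that equals $\frac12$ where $|x-x_{i}|\leq r_{i}(0)$ for some $i$, and equals $\ep\cos x$ where $|x-x_{i}|\geq3\nu$ for both $i$.

\medskip
\noindent\textbf{Step 2.} We construct the solution. Let $\mathcal{B}$ be the set of functions $B:[0,\infty)\to\R^{2}$ with $|B|\leq\frac14$ and Lipschitz constant at most $\frac18+\max_{[-1,1]}|g|$. It is convex, and compact for locally uniform convergence.

Given $B\in\mathcal{B}$ and $x\in H\setminus\{x_{1},x_{2}\}$, solve \eqref{red} forward and backward from the condition
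\[
u(T(x),x)=u_{*}(x).
\]
By (P1) and (P2), the solution exists on $[0,\infty)$ and takes values in $[-\frac14,\frac34]$. As $x\to x_{i}$ we have $T(x)\to\infty$. So $u(\cdot,x)$ converges locally uniformly to the unique solution at $x_{i}$ that stays in $[\frac12,\frac34]$. Extend $u$ by $u(t,x+\pi)=-u(t,x)$. The result is continuous on $[0,\infty)\times\Om$ and satisfies \eqref{red}.

We have $|u|\leq\frac14$ outside a fixed set of measure at most $4\nu$. Hence $|\int e\,u|\leq\frac14\cdot\frac{2}{\pi}+3\nu\leq\frac14$ for small $\nu$. So $B\mapsto\int e\,u$ maps $\mathcal{B}$ into itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point. For this $B$, equation \eqref{B} holds, so $u$ solves \eqref{main}. Its initial datum is continuous, with values in $[-\frac34,\frac34]$.

\medskip
\noindent\textbf{Step 3.} We bound $|B|$ from below. Let $P(u)=\int_{0}^{u}g$. The energy is $\mathcal{E}(u)=\int P(u)-\frac14|B|^{2}$, and
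\[
\mathcal{E}(u(0))=\ep^{2}\Big(\frac{g'(0)}{4}-\frac{1}{16}\Big)+O(\ep^{4})+O(\nu).
\]
Since $P\geq0$ on $[-\frac14,\frac14]$, we have $\int P(u(t))\geq-C\nu$ for all $t$. The energy is nonincreasing and $g'(0)<\frac14$. Fixing first $\ep$ and then $\nu$ small enough, we obtain
\begin{equation}\label{lower}
\inf_{t\geq0}|B(t)|>0.
\end{equation}

\medskip
\noindent\textbf{Step 4.} We locate the direction of $B$. Since $\int_{0}^{\infty}\|u_{t}\|_{2}^{2}<\infty$, there is $t_{j}$ with $[t_{j}-\tau_{0},t_{j}]\subset I_{j}$ and $\|u_{t}(t_{j})\|_{2}\leq C\nu_{j}^{2}$. All functions below are evaluated at $t_{j}$.

Let $U:[-\frac18,\frac18]\to[-\frac14,\frac14]$ be the inverse of $g$ on its central branch, and let $B^{\perp}=(-B_{2},B_{1})$. By \eqref{B}, $\int_{\Om}(e\cdot B^{\perp})u=0$. By reflection in the direction of $B$, also $\int_{\Om}(e\cdot B^{\perp})U(b)=0$. Both integrands are $\pi$-periodic, so
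\[
\int_{H}(e\cdot B^{\perp})\big(u-U(b)\big)=0.
\]
Let $R=\{x\in H:u>\frac14\}$. On $H\setminus R$ we have $g(u)=b-u_{t}$ with $|u|\leq\frac14$, and hence $|u-U(b)|\leq C|u_{t}|$. Therefore
\begin{equation}\label{torque}
\int_{R}(e\cdot B^{\perp})\big(u-U(b)\big)=O(\nu_{j}^{2}).
\end{equation}
On $R$ we have $0\leq u-U(b)\leq1$. By (P1), each point of $R$ satisfies $|x-x_{i}|\leq r_{i}(t_{j}-\tau_{0})$ for some $i$. By (P2), each point with $|x-x_{i}|\leq r_{i}(t_{j})$ lies in $R$ and satisfies $u-U(b)\geq\frac14$.

Let $j$ be odd. By \eqref{radii}, the part of $R$ near $x_{2}$ contributes $O(\nu_{j}^{2})$ to \eqref{torque}. On the part near $x_{1}$ we have $e\cdot B^{\perp}=-B_{2}+O(\nu_{j})$, and the integral of $u-U(b)$ over that part lies between $c\nu_{j}$ and $C\nu_{j}$. Hence $B_{2}(t_{j})=O(\nu_{j})$. For even $j$, the same argument gives $B_{1}(t_{j})=O(\nu_{j})$.

If $B(t)$ had a limit, both components of the limit would vanish, contradicting \eqref{lower}. So $u(t)$ has no weak limit.
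\end{proof}

\appendix

\section{Comparison principle}\label{app}

We record the standard facts about \eqref{main} that were used above. A sub-solution satisfies $u_{t}\leq\F(u)$ at every point, and a super-solution satisfies the reverse inequality.

\begin{prop}\label{prop-cp}
Suppose {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] For every Borel function $u_{0}:\Om\to[0,1]^{n}$, equation \eqref{main} has a unique global solution, and it takes values in $[0,1]^{n}$. Each map $S_{t}$ is Lipschitz continuous in $L^{1}$.
\item[\rm(ii)] There is $C=C(n,\La)$ with the following property. If $r\geq0$, $u(0)\leq v(0)$ and
\[
u_{t}-\F(u)\leq v_{t}-\F(v)+r,
\]
then $u(t)\leq v(t)+re^{Ct}$ for $t\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
Extend $g(x,\cdot)$ to $\R^{n}$ by composing it with the nearest point projection onto $[0,1]^{n}$. Then $\F$ is globally Lipschitz continuous on bounded Borel functions, in the uniform norm and in $L^{1}$. This gives existence, uniqueness and the $L^{1}$ estimate.

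In (ii), $w=u-v$ satisfies $w_{t}\leq\K w+Aw+r$. Here $A(t,x)$ is a matrix of difference quotients, with entries bounded by $\La$ and nonnegative off the diagonal. Thus $A+\La\,{\rm Id}$ has nonnegative entries, and $m(t)=\max_{i}\sup_{x}(w_{i})_{+}$ satisfies
\[
e^{\La t}m(t)\leq\int_{0}^{t}e^{\La s}\big((n+2)\La\,m(s)+r\big)\,ds.
\]
Gronwall's inequality gives (ii). Finally, $\F(0)\geq0\geq\F(1)$, so (ii) with $r=0$ shows that $[0,1]^{n}$ is invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS00} G. Barles and P. E. Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 31 (2000), 925--939.

\bibitem{BC99} P. W. Bates and A. Chmaj, An integrodifferential model for phase transitions: stationary solutions in higher space dimensions, \emph{J. Statist. Phys.} 95 (1999), 1119--1139.

\bibitem{BFRW97} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, \emph{Arch. Rational Mech. Anal.} 138 (1997), 105--136.

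\bibitem{Ch97} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \emph{Adv. Differential Equations} 2 (1997), 125--160.

\bibitem{DGS00} D. B. Duncan, M. Grinfeld and I. Stoleriu, Coarsening in an integro-differential model of phase transitions, \emph{European J. Appl. Math.} 11 (2000), 561--572.

\bibitem{EHS08} G. A. Enciso, M. W. Hirsch and H. L. Smith, Prevalent behavior of strongly order preserving semiflows, \emph{J. Dynam. Differential Equations} 20 (2008), 115--132.

\bibitem{FIP04} E. Feireisl, F. Issard-Roch and H. Petzeltov\'a, A non-smooth version of the Lojasiewicz--Simon theorem with applications to non-local phase-field systems, \emph{J. Differential Equations} 199 (2004), 1--21.

\bibitem{Fi03} P. Fife, Some nonclassical trends in parabolic and parabolic-like evolutions, in \emph{Trends in Nonlinear Analysis}, Springer, 2003, 153--191.

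\bibitem{Hi88} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, \emph{J. Reine Angew. Math.} 383 (1988), 1--53.

\bibitem{Hu26} Y. Hu, Sharp thresholds and convergence for a nonlocal bistable equation, arXiv:2610.26039.

\bibitem{HSY92} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{HG06} V. Hutson and M. Grinfeld, Non-local dispersal and bistability, \emph{European J. Appl. Math.} 17 (2006), 221--232.

\bibitem{Ki61} J. F. C. Kingman, A convexity property of positive matrices, \emph{Quart. J. Math. Oxford} 12 (1961), 283--284.

\bibitem{NP91} A. Novick-Cohen and R. L. Pego, Stable patterns in a viscous diffusion equation, \emph{Trans. Amer. Math. Soc.} 324 (1991), 331--351.

\bibitem{PP25} S. Park and R. L. Pego, Convergence and nonconvergence in a nonlocal gradient flow, \emph{J. London Math. Soc.} 111 (2025).

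\bibitem{Po89} P. Pol\'a\v{c}ik, Convergence in smooth strongly monotone flows defined by semilinear parabolic equations, \emph{J. Differential Equations} 79 (1989), 89--110.

\bibitem{SS17} W. Shen and Z. Shen, Regularity and stability of transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity, \emph{J. Differential Equations} 262 (2017), 3390--3430.

\bibitem{Si78} D. Singer, Stable orbits and bifurcation of maps of the interval, \emph{SIAM J. Appl. Math.} 35 (1978), 260--267.

\bibitem{ST91} H. L. Smith and H. R. Thieme, Convergence for strongly order-preserving semiflows, \emph{SIAM J. Math. Anal.} 22 (1991), 1081--1101.

\end{thebibliography}

\end{document}
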